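# Sharp stability for weighted anisotropic Sobolev and Gagliardo–Nirenberg inequalities on convex cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** V. H. Nguyen proved sharp Sobolev, Gagliardo–Nirenberg and logarithmic Sobolev inequalities for monomial weights and arbitrary norms. We add a remainder term with the optimal exponent to each of these inequalities. The result holds for all $1<p<\infty$, all norms, all convex cones and all homogeneous weights satisfying the usual concavity condition. When both Lebesgue exponents in the inequality exceed $1$, the remainder also controls the gradient. This extends the Figalli–Zhang theorem to this setting. We also prove the strong form of the quantitative weighted Wulff inequality for every norm. The proofs use no spectral analysis and no regularity of the norm.

## 1. Results

### 1.1 Setting

Let $\Sigma\subseteq\mathbb R^n$ be a nonempty open convex cone, $a\ge0$, and $N=n+a>1$. Let $\omega=W^a$, where $W:\Sigma\to(0,\infty)$ is concave and $1$-homogeneous. If $a=0$, let $\omega$ be a positive constant. This includes all the domains and monomial weights of [Ng15]. Put $d\mu=\mathbf 1_\Sigma\,\omega\,dx$ and
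$$L=\{y:\Sigma+\mathbb Ry=\Sigma\}.$$
A positive concave function on a line is constant, so $\mu$ is invariant under translations by $L$.

Let $\|\cdot\|$ be any norm, with dual norm $\|\cdot\|_*$ and open unit ball $K$. Put $B_r=rK\cap\Sigma$. We multiply $\omega$ by a constant so that $\mu(B_r)=r^N/N$.

Fix $1<p<\infty$ and $\alpha>0$, and set
$$q=\frac p{p-1},\qquad \beta=\alpha(p-1),\qquad p_\alpha=\beta+1,\qquad \varepsilon=\frac{\alpha-1}{\alpha p}.$$
We assume $N\varepsilon\le1$. This means $\alpha\le N/(N-p)$ if $p<N$, and is no restriction if $p\ge N$. We call $N\varepsilon=1$ the *critical* (Sobolev) case.

Write $X(f)=\|\nabla f\|_p^p=\int\|\nabla f\|_*^p\,d\mu$. The inequalities in question are
$$\begin{aligned}
\|f\|_{\alpha p}&\le C_*\|\nabla f\|_p^\theta\|f\|_{p_\alpha}^{1-\theta}&&(\alpha>1),\\
\|f\|_{p_\alpha}&\le C_*\|\nabla f\|_p^\theta\|f\|_{\alpha p}^{1-\theta}&&(\alpha<1),\\
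\textstyle\int|f|^p\log|f|^p\,d\mu&\le \tfrac Np\log\big(C_*X(f)\big)&&(\alpha=1,\ \|f\|_p=1).
\end{aligned}\tag{1.1}$$
Here $\theta$ is fixed by scaling and $C_*$ is the best constant. Equality holds for $h(x)=h(\|x\|)$, where
$$h(r)=\big(1+(\alpha-1)r^q/q\big)_+^{1/(1-\alpha)}\quad(\alpha\ne1),\qquad h(r)=e^{-r^q/q}\quad(\alpha=1).$$
In all cases $h'=-r^{q-1}h^\alpha$. Put $G=h^{\alpha p}$ and $m_0=\int G\,d\mu$.

Call $f\in W^{1,1}_{\rm loc}(\Sigma)$ *admissible* if $X(f)<\infty$ and $|f|^{\alpha p},|f|^{p_\alpha}\in L^1(\mu)$. If $\alpha=1$, also require $|f|^p\log|f|\in L^1(\mu)$. Call it *normalized* if moreover $\int|f|^{\alpha p}d\mu=m_0$. Set
$$f_\lambda(x)=\lambda^{N/(\alpha p)}f(\lambda x),\qquad \mathcal M=\{\pm h_\lambda(\cdot-y):\lambda>0,\ y\in L\},$$
$$J(f)=\frac{X(f)}p+\begin{cases}\dfrac{1-N\varepsilon}{\varepsilon p_\alpha}\displaystyle\int|f|^{p_\alpha}d\mu,&\varepsilon\ne0,\\[2mm] -\displaystyle\int|f|^p\log|f|\,d\mu,&\varepsilon=0.\end{cases}$$
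The *deficit* of a normalized $f$ is
$$\delta(f)=\inf_{\lambda>0}J(f_\lambda)-J(h).$$

This is the usual deficit of (1.1). Indeed, let $\kappa=p-(p-1)N\varepsilon\ge1$. For $\varepsilon\neq0$, minimizing in $\lambda$ gives
$$\inf_\lambda J(f_\lambda)=c_*\,X(f)^{N\varepsilon/\kappa}\Big(\int|f|^{p_\alpha}d\mu\Big)^{p(1-N\varepsilon)/\kappa},\qquad \operatorname{sgn}c_*=\operatorname{sgn}\varepsilon.\tag{1.2}$$
So if $Q\ge1$ is the ratio of the two sides of (1.1), then $\delta(f)$ is comparable to $Q-1$ whenever $Q\le2$. For $\alpha=1$, $\delta(f)$ is $m_0/p$ times the difference of the two sides of (1.1) for $f/\|f\|_p$.

We use two dilation-invariant measures of the distance from $f$ to $v=\pm h_\lambda(\cdot-y)$:
$$d(f,v)=\int\big||f|^{\alpha p}\operatorname{sgn}f-|v|^{\alpha p}\operatorname{sgn}v\big|\,d\mu,$$
$$D(f,v)=\frac1{X(v)}\int\Big(\frac{\|\nabla f\|_*^p}p-\frac{\|\nabla v\|_*^p}p-\xi_v\cdot(\nabla f-\nabla v)\Big)d\mu .$$
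Here $\xi_v=\mp\|\nabla v\|_*^{p-1}\frac{x-y}{\|x-y\|}$ is a subgradient of $\|\cdot\|_*^p/p$ at $\nabla v$. Thus $D\ge0$ is the Bregman distance between the gradients.

### 1.2 Main theorems

Constants depend only on $\Sigma,\omega,\|\cdot\|,p,\alpha$.

**Theorem 1.** *Let $f$ be normalized.*

**(a)** *We have $\ \inf_{v\in\mathcal M}d(f,v)^2\le C\,\delta(f)$.*

**(b)** *If $\alpha p>1$, then $\ \inf_{v\in\mathcal M}\big[d(f,v)^2+D(f,v)\big]\le C\,\delta(f)$.*

**(c)** *Let $\alpha p>1$ and $\delta(f)\le1$. Suppose that for some $\gamma\ge2$ and $c>0$,*
$$1-\|(\xi+\eta)/2\|_*\ge c\|\xi-\eta\|_*^\gamma\qquad\text{whenever }\|\xi\|_*=\|\eta\|_*=1.$$
*(For the Euclidean norm, $\gamma=2$.) Then, with $C$ depending also on $c$ and $\gamma$,*
$$\inf_{v\in\mathcal M}\Big(\frac{\|\nabla f-\nabla v\|_p}{\|\nabla v\|_p}\Big)^{\max\{p,\gamma\}}\le C\,\delta(f).$$

*The exponent $2$ in (a) is optimal for every choice of the data. When $\gamma=2$, the exponent $\max\{p,2\}$ in (c) is optimal.*

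In particular, $\mathcal M$ is the set of all normalized extremals. Parts (b) and (c) cover the Sobolev inequality, the whole range $\alpha>1$, the logarithmic inequality, and the range $1/p<\alpha<1$.

The second theorem concerns sets. For $E\subset\Sigma$ of locally finite perimeter in $\Sigma$, with outer normal $n_E$, put
$$\sigma_E=\omega\,\mathcal H^{n-1}|_{\partial^*E\cap\Sigma},\qquad P(E)=\int\|n_E\|_*\,d\sigma_E.$$
For $y\in L$ put
$$\operatorname{as}(E,y)=\mu\big(E\triangle(y+B_1)\big),\qquad \operatorname{osc}(E,y)=\int\Big(\|n_E\|_*-n_E\cdot\frac{x-y}{\|x-y\|}\Big)d\sigma_E .$$
Note that $P(B_1)=1$.

**Theorem 2.** *If $\mu(E)=\mu(B_1)$, then*
$$\inf_{y\in L}\big[\operatorname{as}(E,y)^2+\operatorname{osc}(E,y)\big]\le C\,\big(P(E)-P(B_1)\big).$$

### 1.3 Previous results and what is new

*The inequalities.* The unweighted family (1.1) is due to Del Pino and Dolbeault [DD], and for general norms to Cordero-Erausquin, Nazaret and Villani [CNV]. Nguyen [Ng15] proved it for monomial weights. For the general weights considered here, see [CRS, La, CFR, BDK]. These results have no remainder term.

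*Stability for the Euclidean norm.* For the unweighted Sobolev inequality on $\mathbb R^n$, Figalli and Zhang [FZ] proved gradient stability with the optimal exponent $\max\{2,p\}$, following [BE, CFMP]. Constants with optimal dimensional dependence are in [DEFFL, ZZ]. For $p=2$ there are results for Gagliardo–Nirenberg inequalities and fractional dimensions [CF, Se, Ng19, BDNS], and for cones [CPP].

*Stability for general norms.* The unweighted case $p=1$ is due to Figalli, Maggi and Pratelli [FMP10, FMP13]. Figalli, van Hintum and Tiba [FHT] proved (a) for Lebesgue measure and $\alpha=1$; see also [BK]. Their stability theorem for the Borell–Brascamp–Lieb inequality is also a natural route to (a) for Lebesgue measure and other subcritical $\alpha$, and we claim no novelty for that case. Their theorem degenerates at the Sobolev endpoint, and it does not estimate gradients.

*Sets.* The asymmetry bound in Theorem 2 was known for Lebesgue measure on $\mathbb R^n$ [FMP10], and for the Euclidean norm in unweighted and weighted cones [FI, CGPRS]. The oscillation bound was known without weights for the Euclidean norm [FJ], and for elliptic and crystalline norms [Ne, DM]. For a general norm, Neumayer [Ne] obtained it with $\operatorname{osc}^{2n/(n+1)}$ in place of $\operatorname{osc}$.

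To our knowledge, the following are new.

1. Stability with the optimal exponent for the whole weighted family (1.1). This is new already for $x_n^a$ on the half space.
2. Sharp stability of the Sobolev inequality for an arbitrary norm and $1<p<n$, even without weights.
3. Sharp gradient stability of the Gagliardo–Nirenberg and logarithmic Sobolev inequalities for $p\ne2$, even for Lebesgue measure and the Euclidean norm.
4. Theorem 2 for weighted anisotropic perimeters, and its linear oscillation bound for all norms, even without weights.

We make no claim about (b) and (c) when $\alpha p\le1$, or about the dimensional dependence of the constants.

### 1.4 Method and notation

Section 2 develops the transport and trace method of [FMP10]. We apply a trace inequality with an additive error to truncated squares. A related use of $L^1$ Poincaré inequalities appears in [CE].

As in [CFMP], we then split the deficit into a rearrangement part and a radial part. The main new tool is the differential inequality (3.3) for the asymmetry of the level sets. It shows that the centre of one good level set works for all levels, with no loss in the exponent.

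We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ for a two-sided bound. Put $\Phi(t)=\min\{t,t^2\}$ and $d\nu=r^{N-1}dr$, so that $\int g(\|x\|)\,d\mu=\int g\,d\nu$. The Young gap is
$$Y(\xi,\eta)=\|\xi\|_*^p/p+\|\eta\|^q/q-\xi\cdot\eta\ge0,$$
and we use the same notation for nonnegative numbers. Young's inequality gives
$$\|\eta\|^q\lesssim\|\xi\|_*^p+Y(\xi,\eta).\tag{1.3}$$
Also $X(v)D(f,v)=\int Y(\nabla f,\xi_v)\,d\mu$. We shall use Hardy's inequality
$$\int_0^{r_0}\Big(\int_r^{r_0}|g|\frac{ds}s\Big)^2r^{k}\frac{dr}r\le\frac4{k^2}\int_0^{r_0}g^2\,r^k\frac{dr}r\qquad(k>0),\tag{1.4}$$
and its image under $r\mapsto1/r$.

## 2. Sets: proof of Theorem 2

Write $\operatorname{div}_\omega T=\omega^{-1}\operatorname{div}(\omega T)$. If $V$ is positive, concave and $1$-homogeneous on $\Sigma$, then
$$\nabla V(x)\cdot z\ge V(z)>0\qquad\text{for a.e. }x\in\Sigma\text{ and all }z\in\Sigma.\tag{2.1}$$
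This applies to $W$. If $\Sigma\ne\mathbb R^n$, it also applies to $V_0=\operatorname{dist}(\cdot,\Sigma^c)$.

**Lemma 3.** *Let $\mu(E)$ and $P(E)$ be finite.*

*(i) If $T$ is smooth and bounded, takes values in $\overline\Sigma$, and $\operatorname{div}T\ge0$, then $\int_E\operatorname{div}_\omega T\,d\mu\le\int T\cdot n_E\,d\sigma_E$.*

*(ii) If $g$ is bounded and Lipschitz on $(0,\infty)$ and $\mathcal Lg(s)=g'(s)+(N-1)g(s)/s$, then*
$$\int_E\mathcal Lg(\|x\|)\,d\mu=\int g(\|x\|)\frac{x\cdot n_E}{\|x\|}\,d\sigma_E.$$

*Proof.* Apply the Gauss–Green formula after multiplying the field by cutoffs. A cutoff at radius $R\to\infty$ costs $O(\mu(E)/R)$.

In (i), cut off near $\partial\Sigma$ by increasing functions of $V_0$. By (2.1) the extra term has the favourable sign, and $\operatorname{div}_\omega T\ge0$, so Fatou's lemma applies.

In (ii), cut off near $\partial\Sigma$ by functions of $V_0(x)/|x|$, whose gradients are orthogonal to $x$. A cutoff at radius $\eta\to0$ costs $O(\eta^{N-1})$. ∎

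Let $\mu(E)=1/N$ and $P(E)<\infty$. For $y\in L$ define
$$b(E,y)=\int_{E\triangle(y+B_1)}\Big|\frac1{\|x-y\|}-1\Big|\,d\mu\lesssim1.$$
As in [FJ], Lemma 3(ii) with $g=1$ gives
$$\operatorname{osc}(E,y)=P(E)-1+(N-1)\,b(E,y).$$
So Theorem 2 follows from the next statement.

**Proposition 4.** *We have $P(E)\ge1$ and $\inf_{y\in L}\operatorname{as}(E,y)^2\lesssim P(E)-1$. For every $y\in L$,*
$$b(E,y)\lesssim P(E)-1+\operatorname{as}(E,y)^2.$$

*Proof.* **Step 1: transport.** By the Brenier–McCann theorem [Mc95], the gradient $T_0=\nabla\varphi$ of a convex function pushes $\mu|_E$ to $\mu|_{B_1}$. Since $B_1$ is bounded and convex, we may take $\varphi$ finite on $\mathbb R^n$ with $T_0\in\overline{B_1}$ a.e. By [Mc97], the Alexandrov Hessian satisfies $\omega=\omega(T_0)\det D^2\varphi$ a.e. in $E$.

Let $\lambda_1,\dots,\lambda_n$ be its eigenvalues and let $\lambda_0=W(T_0)/W$. (Omit $\lambda_0$ if $a=0$.) Then $a\log\lambda_0+\sum_{i\ge1}\log\lambda_i=0$. By (2.1), a.e. in $E$,
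$$\operatorname{tr}D^2\varphi+\frac{\nabla\omega\cdot T_0}{\omega}\ge\sum_{i\ge1}\lambda_i+a\lambda_0\ge N+\sum_{i\ge1}(\lambda_i-1-\log\lambda_i)\ge N+c\,\Phi(|D^2\varphi-I|),$$
with $0<c\le1$.

The mollifications $T_k$ of $T_0$ take values in $\overline{B_1}$ and satisfy $DT_k\ge0$. Moreover $T_k\to T_0$ and $DT_k\to D^2\varphi$ a.e. The functions $\operatorname{div}_\omega T_k-c\,\Phi(|DT_k-I|)$ are bounded below by $-\sqrt n$. Fatou's lemma and Lemma 3(i) therefore give
$$\limsup_k\Big[c\int_E\Phi(|DT_k-I|)\,d\mu+\int(\|n_E\|_*-T_k\cdot n_E)\,d\sigma_E\Big]\le P(E)-1.$$
Thus $P(E)\ge1$. By scaling we recover the inequality of [CRS]:
$$P(A)\ge(N\mu(A))^{1-1/N}\qquad\text{whenever }\mu(A)<\infty.\tag{2.2}$$

Fix any $\delta>P(E)-1$. It suffices to prove the estimates with $\delta$ in place of $P(E)-1$. We may assume that $\delta$ is small, since $b$ and $\operatorname{as}$ are bounded. For large $k$, the map $T=T_k$ satisfies
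$$\int_E\big(|T-T_0|+\Phi(|DT-I|)\big)\,d\mu+\int(1-\|T\|)\,d\sigma_E\lesssim\delta.\tag{2.3}$$

**Step 2: a trace inequality with additive error.** Let $w:\mathbb R^n\to[0,1]$ be Lipschitz, with $\mu(E\cap\{w>0\})\le\mu(E)/2$. We claim that
$$\int_Ew\,d\mu+\int w\,d\sigma_E\lesssim\int_E|\nabla w|\,d\mu+\delta.\tag{2.4}$$
Write $P(E;S)=\int_S\|n_E\|_*\,d\sigma_E$. By the coarea formula and the formulas for perimeters of intersections [Ma, Ch. 13 and 16], for a.e. $t\in(0,1)$,
$$P(E\cap\{w>t\})=P(E;\{w>t\})+\pi(t),$$
$$P(E\cap\{w\le t\})=P(E;\{w\le t\})+\pi(t),$$
where $\pi\ge0$ and $\int_0^1\pi\,dt=\int_E\|\nabla w\|_*\,d\mu$.

Let $m=N\mu(E\cap\{w>t\})\le1/2$. Adding the two identities and using (2.2) gives
$$m^{1-1/N}+(1-m)^{1-1/N}\le1+\delta+2\pi(t).$$
Hence $m\lesssim\delta+\pi(t)$. The second identity and (2.2) then give
$$P(E;\{w>t\})\le1+\delta-(1-m)+\pi(t)\lesssim\delta+\pi(t).$$
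Integrating these two bounds in $t$ proves (2.4).

Let $y_0\in\mathbb R^n$ be a coordinatewise median of $x-T(x)$ under $\mu|_E$. Apply (2.4) to the $2n$ functions
$$w=\min\big\{1,\big((x-y_0-T)_i\big)_\pm^2\big\}.$$
For every $\eta>0$,
$$|\nabla w|\le2\sqrt w\,|DT-I|\le\eta w+C_\eta\Phi(|DT-I|).$$
Absorbing the first term and using (2.3), we obtain
$$\int\min\{1,|x-y_0-T|^2\}\,d(\mu|_E+\sigma_E)\lesssim\delta.$$
For $y\in\mathbb R^n$ set
$$\mathcal I(y)=\int_E\min\{1,|x-y-T_0|^2\}\,d\mu+\int\min\{1,(\|x-y\|-1)^2\}\,d\sigma_E .$$
Using (2.3) again, we conclude that
$$\mathcal I(y)\lesssim\delta+|y-y_0|^2.\tag{2.5}$$

**Step 3: holes.** For a bounded open convex set $O\subset\Sigma$ and smooth $w$,
$$\iint_{O\times O}|w(x)-w(x')|\,d\mu\,d\mu\le2^N\operatorname{diam}(O)\,\mu(O)\int_O|\nabla w|\,d\mu.$$
This is the standard segment argument. Integrate $\nabla w$ along $x_t=tx+(1-t)x'$. For $t\ge1/2$, change variables from $x$ to $x_t$ and use $\omega(x)\le2^a\omega(x_t)$. The case $t\le1/2$ is symmetric. Mollifying $\mathbf 1_E$ and exhausting $O$ by compactly contained convex sets gives
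$$\min\{\mu(O\cap E),\mu(O\setminus E)\}\le2^N\operatorname{diam}(O)\,\sigma_E(O).$$

Fix $s_0\in[1/2,1)$ and take $O=\Sigma\cap(y+s_0K)$. Then $\sigma_E(O)\lesssim\mathcal I(y)$ and $\mu(O\cap E)\ge\mu(B_{1/4})-C\mathcal I(y)$. Hence, if $\mathcal I(y)$ is small,
$$\mu\big((y+s_0K)\setminus E\big)\lesssim\mathcal I(y),\tag{2.6}$$
with constants depending on $s_0$.

**Step 4: the centre is close to $L$.** Translate $E$ along $L$ so that $y_0\in L^\perp$. For $\psi\in C_c^\infty(K/2)$ we have $\int\psi\,d\mu=\int_E\psi(T_0)\,d\mu$. So (2.5) and (2.6) give
$$\Big|\int\psi(x-y_0)\,d\mu-\int\psi\,d\mu\Big|\le C_\psi\sqrt\delta.\tag{2.7}$$
By homogeneity, $\int(N\phi+x\cdot\nabla\phi)\,d\mu=0$ for all $\phi\in C_c^\infty(\mathbb R^n)$. Put $\tilde\psi=N\psi+x\cdot\nabla\psi$. Taking $\phi=\psi$ and $\phi=\psi(\cdot-y_0)$ gives
$$\int\tilde\psi\,d\mu=0,\qquad\int\tilde\psi(x-y_0)\,d\mu+y_0\cdot\int\nabla\psi(x-y_0)\,d\mu=0.$$
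Apply (2.7) to $\tilde\psi$ and to the components of $\nabla\psi$. This yields
$$\Big|y_0\cdot\int\nabla\psi\,d\mu\Big|\le C_\psi(1+|y_0|)\sqrt\delta.$$

Suppose $z$ is orthogonal to all the vectors $\int\nabla\psi\,d\mu$. Then $\partial_z\mu=0$ in $K/2$, and hence in $\mathbb R^n$ by homogeneity. So $\operatorname{supp}\mu=\overline\Sigma$ is invariant under $\mathbb Rz$, that is, $z\in L$. Therefore finitely many of these vectors, chosen independently of $E$, span a space containing $L^\perp$. It follows that $|y_0|\lesssim(1+|y_0|)\sqrt\delta$. Since $\delta$ is small, $|y_0|\lesssim\sqrt\delta$.

**Step 5: conclusion.** We show that $b(E,y)\lesssim\mathcal I(y)$ for $y\in L$. We may assume that $\mathcal I(y)$ is small. Put $s=\|x-y\|$ and
$$g_1(s)=(1-s)_+^2(1-2s),\qquad g_2(s)=\min\{1,(s-1)_+^2\}.$$
We have $\mathcal Lg_1\sim(N-1)/s$ as $s\to0$, and $\mathcal Lg_1\sim2(1-s)$ as $s\uparrow1$. So for some $s_0\in[1/2,1)$,
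$$\frac1s-1\le C\mathcal Lg_1+C'\mathbf 1_{s<s_0}\quad(s<1),\qquad1-\frac1s\le\mathcal Lg_2+\mathbf 1_{s\ge2}\quad(s>1).$$
Integrate the first inequality over $(y+B_1)\setminus E$ and the second over $E\setminus(y+B_1)$.

We have $\int_{y+B_1}\mathcal Lg_1\,d\mu=0$. Lemma 3(ii), translated by $y$, gives $|\int_E\mathcal Lg_i\,d\mu|\lesssim\mathcal I(y)$. The first indicator term is controlled by (2.6). The second is controlled by the first term of $\mathcal I(y)$, because $\|T_0\|\le1$. This proves $b(E,y)\lesssim\mathcal I(y)$.

By (2.5) and Step 4,
$$b(E,y)\lesssim\delta+\min\{1,|y|^2\}\qquad(y\in L).\tag{2.8}$$
Separating the shell $|\|x\|-1|<\eta$ gives $\operatorname{as}(E,0)\lesssim\eta+b(E,0)/\eta$ for $0<\eta<1$. Thus $\operatorname{as}(E,0)\lesssim\sqrt\delta$. Finally, slicing by lines parallel to $y\in L$ gives
$$\min\{1,|y|\}\lesssim\mu\big(B_1\triangle(y+B_1)\big)\le\operatorname{as}(E,0)+\operatorname{as}(E,y).$$
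Inserting this in (2.8) completes the proof. ∎

## 3. A differential inequality for level sets

Let $f\ge0$ be normalized. Let $u$ be the nonincreasing function on $(0,\infty)$ with $\nu\{u>t\}=\mu\{f>t\}$ for all $t>0$. By the coarea formula and (2.2), for $r<r'$,
$$r^{N-1}\big(u(r)-u(r')\big)\le\int_{\{u(r')<f<u(r)\}}\|\nabla f\|_*\,d\mu.$$
The domain of integration has measure at most $\nu(r,r')$, and disjoint intervals give disjoint domains. So $u$ is locally absolutely continuous.

Since $\mu$ has no atoms, there is a measurable $\rho:\Sigma\to(0,\infty]$ such that
$$f=u(\rho)\ \text{ a.e.},\qquad\mu(E_r)=r^N/N\ \text{ for }E_r=\{\rho<r\}.$$
Here $u(\infty)=0$. (The plateaus of $f$ are filled in any nested way.)

Let $w\ge0$ have $X(w)<\infty$, and suppose $V_w(t)=\mu\{w>t\}$ is finite for $t>0$. Put $P_w(t)=P(\{w>t\})$. By the coarea formula, the image of $\|\nabla w\|_*\mu$ under $w$ has density $P_w$, and the image of $\|\nabla w\|_*^p\mu$ has a density $\mathcal E_w$. Hölder's inequality on $\{t<w\le t+\eta\}$, with $\eta\to0$, gives
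$$P_w^p\le\mathcal E_w\,|V_w'|^{p-1}\quad\text{a.e.}\tag{3.1}$$

A statement valid for a.e. $t$ holds at $t=u(r)$ for a.e. $r\in\{u'<0\}$, because $u$ is locally absolutely continuous. At such $r$ we have $\{f>t\}=E_r$ and $|V_f'(t)|=r^{N-1}/|u'(r)|$. Define $\tilde e$ on $\{u'<0\}$ by
$$\mathcal E_f(u(r))=(1+\tilde e(r))\,|u'(r)|^{p-1}r^{N-1}.$$
By (2.2) and (3.1),
$$1\le \big(P(E_r)/r^{N-1}\big)^p\le1+\tilde e(r).$$
Put $e=\min\{1,\tilde e\}$ on $\{u'<0\}$ and $e=1$ elsewhere. The change of variables $t=u(r)$ gives the Pólya–Szegő inequality in the form
$$X(f)-\int|u'|^p\,d\nu\ge\int e\,|u'|^p\,d\nu.\tag{3.2}$$

For $y\in L$ define
$$A_y(r)=\mu\big(E_r\setminus(y+B_r)\big),\qquad\vartheta_y(r)=\frac{NA_y(r)}{r^N}\in[0,1],\qquad b_y(r)=b(E_r/r,\,y/r).$$

**Lemma 5.** *For a.e. $r$, $\inf_{y\in L}\vartheta_y(r)^2\lesssim e(r)$. For each $y\in L$, the function $\vartheta_y$ is locally Lipschitz. For a.e. $r$ it satisfies $b_y\lesssim e+\vartheta_y^2$ and*
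$$-k\,\vartheta_y-C\sqrt e\ \le\ r\vartheta_y'\ \le\ C\sqrt e,\qquad k=\frac{3N-1}{2N}.\tag{3.3}$$

*Proof.* The bounds on $\inf_y\vartheta_y$ and on $b_y$ are trivial where $e=1$. Elsewhere they follow from Proposition 4, since $P(E_r/r)-1\le e(r)$.

Translate so that $y=0$, and drop the index. The functions $r^N/N\pm A(r)$ are the measures of $E_r\cup B_r$ and $E_r\cap B_r$, so they are nondecreasing. Hence $A$ is locally Lipschitz, and
$$v_\pm:=1\pm A'/r^{N-1}=1\pm(\vartheta+r\vartheta'/N)\in[0,2].$$
This proves (3.3) where $e=1$.

Now let $e(r)<1$ and $t=u(r)$. Put $f^*=u(\|x\|)$, $w_+=\max\{f,f^*\}$ and $w_-=\min\{f,f^*\}$. At almost every point, the pairs $(w_\pm,\nabla w_\pm)$ are $(f,\nabla f)$ and $(f^*,\nabla f^*)$ in some order. Therefore, for a.e. $t$,
$$\mathcal E_{w_+}+\mathcal E_{w_-}=\mathcal E_f+\mathcal E_{f^*}=(2+e)|u'|^{p-1}r^{N-1},$$
$$P_{w_+}+P_{w_-}=P_f+P_{f^*}\ge2r^{N-1}.$$
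Also $|V_{w_\pm}'(t)|=v_\pm r^{N-1}/|u'|$.

Set $\pi_\pm=P_{w_\pm}(t)/r^{N-1}$. By (3.1), $\sum_\pm\pi_\pm^pv_\pm^{1-p}\le2+e$. (If $v_\pm=0$, then $\pi_\pm=0$ and the term is read as $0$.) Since $v_++v_-=2\le\pi_++\pi_-$,
$$\sum_\pm\big[\pi_\pm^pv_\pm^{1-p}-v_\pm-p(\pi_\pm-v_\pm)\big]\le e.$$
We have $z^p-1-p(z-1)\gtrsim\Phi(|z-1|)$ for $z\ge0$, and $v_\pm\le2$. So each bracket is at least $c\,\Phi(|\pi_\pm-v_\pm|)$. Hence $|\pi_\pm-v_\pm|\lesssim\sqrt e$.

By (2.2), $\pi_\pm\ge(1\pm\vartheta)^{1-1/N}$. Therefore
$$v_-\ge1-\vartheta-C\sqrt e,\qquad v_+\ge1+\frac{N-1}N\vartheta-\frac{N-1}{2N^2}\vartheta^2-C\sqrt e.$$
Since $\vartheta^2\le\vartheta$, these give the two inequalities in (3.3). ∎

## 4. The radial profile

Keep the notation of Section 3 and put $F=u^{\alpha p}$. Fix $t_0\in(0,1)$, to be specified in Section 5.

* In the **subcritical case**, define $R_1$ by $h(R_1)=t_0/4$, and put
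$$r_1=R_1/2,\qquad\zeta(t)=(\min\{t,2\}-t_0/2)_+,\qquad H(t)=\mathbf 1_{t>2}\,t^{\alpha p(1-\varepsilon+1/N)}.$$
* In the **critical case**, put $R_1=\infty$, $r_1=1$, $\zeta(t)=t^{\alpha p/2}$ and $H=0$.

**Proposition 6.** *We have $J(f)\ge J(h)$. Suppose $J(f)-J(h)\le\delta$, with $\delta>0$ small. Then, after a dilation of $f$ in the critical case,*
$$\int|F-G|\,d\nu\lesssim\sqrt\delta,\tag{4.1}$$
$$\int_0^{R_1}e\,r^qG\,d\nu\lesssim\delta,\qquad\int_{r_1}^\infty\sqrt e\,G\,d\nu\lesssim\sqrt\delta,\tag{4.2}$$
$$\int\big[(\zeta(u)-\zeta(h))^2+H(u)\big]\,d\nu\lesssim\delta.\tag{4.3}$$

*Proof.* We keep the remainders in the argument of [CNV, Ng15]. Write $\{u>0\}=(0,R)$ and $\{h>0\}=(0,R_h)$. Define the $C^1$ diffeomorphism $\tau:(0,R)\to(0,R_h)$ by
$$\int_0^{\tau(r)}G\,d\nu=\int_0^rF\,d\nu.$$
Then $F=G(\tau)\,j$, where $j=\tau'(\tau/r)^{N-1}$.

Put $\Lambda_\varepsilon(j)=\int_1^jt^{\varepsilon-1}dt$, which is nondecreasing in $\varepsilon$. By the arithmetic–geometric mean inequality,
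$$\Psi:=\tau'+(N-1)\frac\tau r-N-\Lambda_\varepsilon(j)\ \ge\ \Lambda_{1/N}(j)-\Lambda_\varepsilon(j)\ \ge\ 0.\tag{4.4}$$

Since $u(R^-)=0$, Tonelli's theorem gives
$$\int_0^R|u'|u^\beta\tau\,d\nu=\frac1{p_\alpha}\int_0^RF^{1-\varepsilon}\Big(\tau'+(N-1)\frac\tau r\Big)d\nu.$$
The transport property gives $\int F\tau^q\,d\nu=\int Gr^q\,d\nu<\infty$ and
$$\int F^{1-\varepsilon}\Lambda_\varepsilon(j)\,d\nu=\frac1\varepsilon\int(G^{1-\varepsilon}-F^{1-\varepsilon})\,d\nu.$$
For $\varepsilon=0$ the right side is replaced by $\int(F\log F-G\log G)\,d\nu$. Combining these identities with (3.2), we get
$$J(f)-J(h)\ge\int_0^R\Big[\frac{e|u'|^p}p+Y(|u'|,u^\beta\tau)+\frac{F^{1-\varepsilon}\Psi}{p_\alpha}\Big]d\nu\ge0.\tag{4.5}$$
The additive constant is identified as $J(h)$ by taking $f=h$, for which all remainders vanish. By (1.3) and (4.5),
$$\int_0^Re\,F\tau^q\,d\nu\lesssim\delta.\tag{4.6}$$
Let $r(s)$ be the inverse of $s=\tau(r)$. In the variable $s$, (4.5) gives
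$$\int_0^{R_h}G^{1-\varepsilon}j^{-\varepsilon}\Psi\,d\nu(s)\lesssim\delta.\tag{4.7}$$

**Subcritical case.** By (4.4), $j^{-\varepsilon}\Psi\gtrsim\min\{1,\log^2j\}$. To see this, examine the lower bound in (4.4) as $j\to0$, $j\to1$ and $j\to\infty$.

The function $\hat G(s)=\min\{G(s),F(r(s))\}=G\min\{1,j\}$, extended by zero, is nonincreasing. If $\{\hat G>t\}=(0,s_t)$, then $\{F>t\}\supset(0,r(s_t))$, and $\nu(0,r(s_t))=\int_0^{s_t}j^{-1}d\nu$. Thus
$$\nu\big(\{\hat G>t\}\setminus\{F>t\}\big)\le\int_{\{\hat G>t\}}(1-1/j)_+\,d\nu.$$
Integrating in $t$, we obtain
$$\frac12\int|F-G|\,d\nu=\int(G-F)_+\,d\nu\le\int G\big[(1-j)_++(1-1/j)_+\big]d\nu\le\int G\min\{1,|\log j|\}\,d\nu.$$
We have $\int_0^{R_h}G^{1+\varepsilon}d\nu<\infty$: for $\varepsilon\ge0$ because $G\le1$, and for $\varepsilon<0$ because $G\approx(R_h-s)^{-1/\varepsilon}$ near $R_h$. So Cauchy–Schwarz and (4.7) prove (4.1).

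For small $\delta$, (4.1) and monotonicity give $t_0/8\le u(R_1)\le t_0/2$. Also, by (4.1), $\tau(r_1)$ and $\tau(R_1)$ are close to $r_1$ and $R_1$. On $(0,R_1)$ we therefore have $F\gtrsim1$ and $j\ge F$.

As a function of $(\tau',\tau/r)$, $\Psi$ is convex. Its quadratic Taylor polynomial at $(1,1)$, in the increments $\xi,\eta$, is
$$\tfrac12\big[\xi^2+(N-1)\eta^2-\varepsilon(\xi+(N-1)\eta)^2\big].$$
This is positive definite because $N\varepsilon<1$. Hence
$$\Psi\gtrsim\Phi(|\tau'-1|+|\tau/r-1|),\qquad\int_0^{R_1}\Psi\,d\nu\lesssim\delta.$$

On $(0,R_1)$ we have $r^qG\lesssim F\tau^q+\Psi$, as one sees by distinguishing $\tau\ge r/2$ from $\tau<r/2$. With (4.6), this proves the first bound in (4.2). For the second, replace $G$ by $F$ using (4.1). Then use Cauchy–Schwarz, (4.6), and $\tau\gtrsim1$ on $(r_1,R)$.

For $r\ge R_1$ the integrand in (4.3) vanishes. For $r<R_1$ we have $u=h(\tau)j^{1/(\alpha p)}$, and $h,\zeta$ are bounded and Lipschitz. So $(\zeta(u)-\zeta(h))^2\lesssim\Psi$. Where $u>2$ we have $j\ge F>2^{\alpha p}$, so (4.4) gives $\Psi\gtrsim j^{1/N}\ge F^{1/N}$. Thus $H(u)\lesssim F^{1-\varepsilon}\Psi$. This proves (4.3).

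**Critical case.** Here $p<N$ and $J$ is dilation invariant. Dilate so that $\tau(1)=1$. Put
$$\ell(s)=\log\frac{r(s)}s,\qquad z(s)=1+s\ell'(s),\qquad w(s)=\min\{s^N,s^{N-q(N-1)}\}.$$
The second exponent is negative, and $w\approx s^NG^{1-1/N}$. We compute $j=z^{-1}\exp(-N\ell)$ and
$$j^{-1/N}\Psi=z^{1/N-1}+(N-1)z^{1/N}-N\gtrsim\min\{1,(z-1)^2\}.$$
So (4.7) gives
$$\int_0^\infty\min\{1,(z-1)^2\}\,w\,\frac{ds}s\lesssim\delta.\tag{4.8}$$

The monotonicity of $F$ rules out narrow spikes of $z$. Indeed, for $r<\tilde r$,
$$F(\tilde r)\tilde r^N\le F(r)r^N+N\int_r^{\tilde r}F\,d\nu.$$
Since $F(r(s))r(s)^N=G(s)s^N/z(s)$, for $s<\tilde s$ this gives
$$\frac{G(\tilde s)\tilde s^N}{z(\tilde s)}\le G(s)\Big(\frac{s^N}{z(s)}+\tilde s^N-s^N\Big).$$
Also $G(s)/G(\tilde s)\le(\tilde s/s)^{qN}$. So there is a fixed $\eta>0$ such that $z(s)\ge4$ implies $z\ge2$ on $[s,(1+\eta)s]$. By (4.8), $z(s)\ge4$ therefore implies $w(s)\lesssim\delta$.

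Take $C_0$ large and put $I=\{w>C_0\delta\}$. For small $\delta$ this is an interval containing $1$. On $I$ we have $z\le4$, so
$$\int_I(s\ell')^2w\,\frac{ds}s\le C\delta,$$
with $C$ independent of $C_0$. Since $\ell(1)=0$, Cauchy–Schwarz gives $\ell^2\le C\delta/w\le1$ on $I$, once $C_0$ is large enough. Hardy's inequality (1.4) gives $\int_I\ell^2w\,ds/s\lesssim\delta$.

On $r(I)$ we now have $r\approx\tau$ and $G(r)/F(r)=z\exp(O(|\ell|))\lesssim1$. Consequently
$$\int_{r(I)}(\sqrt F-\sqrt G)^2d\nu\lesssim\int_I\big((z-1)^2+\ell^2\big)G\,d\nu\lesssim\delta.$$
By (4.6), also $\int_{r(I)}e\,r^qG\,d\nu\lesssim\delta$.

The endpoints of $r(I)$ are comparable to those of $I$, and $(1+r^q)G\lesssim G^{1-1/N}$. Hence
$$\int_{r(I)^c}(1+r^q)G\,d\nu\lesssim\delta,\qquad\int_{r(I)^c}F\,d\nu=\int_{I^c}G\,d\nu\lesssim\delta.$$
This proves (4.3) and the first bound in (4.2). The other two bounds follow by Cauchy–Schwarz. ∎

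## 5. Proof of Theorem 1

In §§5.1–5.3, $f\ge0$ is normalized and $J(f)-J(h)\le\delta$, with $\delta>0$ small. In the critical case $f$ is dilated as in Proposition 6.

### 5.1 Choice of the centre

By (4.2) and Lemma 5, there are $r_0\in[r_1,2r_1]$ and $y\in L$ with $\vartheta_y(r_0)\lesssim\sqrt\delta$. Translate so that $y=0$, and drop the index. Integrating (3.3) gives
$$\begin{aligned}
r^k\vartheta(r)&\lesssim\sqrt\delta+\int_r^{r_0}s^k\sqrt e\,\frac{ds}s&&(r<r_0),\\
\vartheta(r)&\lesssim\sqrt\delta+\int_{r_0}^r\sqrt e\,\frac{ds}s&&(r>r_0).
\end{aligned}\tag{5.1}$$

We have $2k=3-1/N\le N+1<N+q$. So on $(0,r_0)$ we may apply (1.4) with the exponent $N+q-2k>0$. On $(r_0,R_1)$ we use Cauchy–Schwarz in the subcritical case. In the critical case we use Hardy's inequality at infinity, where $r^{q+N}G\approx r^{N-q(N-1)}$. Together with (4.2) and $b\lesssim e+\vartheta^2$, this yields
$$\int_0^{R_1}(\vartheta^2+b)\,r^qG\,d\nu\lesssim\delta.\tag{5.2}$$

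### 5.2 The estimate for $d$

Since $f^{\alpha p}=F(\rho)$, the layer-cake formula gives
$$d(f,h)\le\int|F-G|\,d\nu+\int|G(\rho)-G(\|x\|)|\,d\mu=\int|F-G|\,d\nu+\frac2N\int_0^\infty\vartheta\,r^N|G'|\,dr.$$
On $(0,r_0)$ we have $|G'|\lesssim r^{q-1}G$. So this part of the last integral is $O(\sqrt\delta)$ by (5.2).

The explicit form of $G$ gives $\int_s^\infty r^N|G'|\,dr\lesssim s^NG(s)$ for $s\ge r_1$. By (5.1), Fubini's theorem and (4.2),
$$\int_{r_0}^\infty\vartheta\,r^N|G'|\,dr\lesssim\sqrt\delta+\int_{r_0}^\infty\sqrt e\,G\,d\nu\lesssim\sqrt\delta.$$
With (4.1), we obtain $d(f,h)^2\lesssim\delta$. Any fixed $t_0$ works here; if $\alpha p\le1$, take $t_0=1/2$.

### 5.3 The estimate for $D$

Assume $\alpha p>1$. Define $U\in C^1([0,\infty))$ by
$$U(t)=\frac{1-N\varepsilon}{\varepsilon p_\alpha}t^{p_\alpha}-\frac{t^{\alpha p}}{\varepsilon\alpha p}\quad(\varepsilon\ne0),\qquad U(t)=-t^p\log t+\frac{1-N}pt^p\quad(\varepsilon=0).$$
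On nonnegative normalized functions, $J(f)$ and $X(f)/p+\int U(f)\,d\mu$ differ by a constant.

We have $\xi_h=-h^\beta x$, and direct calculation gives $\operatorname{div}_\omega\xi_h=U'(h)$. Integration by parts along almost every ray gives
$$\int\xi_h\cdot\nabla f\,d\mu=-\int U'(h)f\,d\mu.$$
Both integrals converge absolutely by Hölder's inequality. On almost every ray, the boundary term $s^Nh^\beta f$ therefore has limits at $0$ and $\infty$. These limits vanish because $h^\beta f\in L^1(\mu)$. The same identity holds with $h$ in place of $f$. It follows that
$$X(h)D(f,h)=J(f)-J(h)-\int\big[U(f)-U(h)-U'(h)(f-h)\big]d\mu.\tag{5.3}$$

In the subcritical case $U''>0$ near $0$. Choose $t_0\in(0,1)$ so that $U$ is convex on $[0,t_0]$. We claim that in both cases, for $t\ge0$ and $0\le t'\le1$,
$$-\big[U(t)-U(t')-U'(t')(t-t')\big]\le C\big[(\zeta(t)-\zeta(t'))^2+H(t)\big].\tag{5.4}$$
In the critical case $U$ is a negative multiple of $t^{\alpha p}$, and both sides are comparable to $(t+t')^{\alpha p-2}(t-t')^2$. In the subcritical case there are three possibilities.

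* If $t,t'\le t_0$, the left side is nonpositive.
* If $t\le2$ and $\max\{t,t'\}>t_0$, use $U''\ge-C$ on $(0,2]$ and $|t-t'|\lesssim|\zeta(t)-\zeta(t')|$.
* If $t>2$, use that the exponent of $H$ exceeds both $\alpha p$ and $p_\alpha$.

Put $\chi=\zeta\circ h$. Since $f=u(\rho)$, (5.3), (5.4) and (4.3) give
$$D(f,h)\lesssim\delta+S,\qquad S=\int\big(\chi(\rho)-\chi(\|x\|)\big)^2d\mu.$$

To estimate $S$, let
$$\Delta(s,r)=\min\{\mu(B_s),\mu(E_r)\}-\mu(B_s\cap E_r).$$
This equals $\mu(B_s\setminus E_r)$ for $s\le r$, and $\mu(E_r\setminus B_s)$ for $s\ge r$. The layer-cake formula gives
$$S=2\iint\Delta(s,r)\,|\chi'(s)\chi'(r)|\,ds\,dr,\qquad\int_0^\infty\Delta(s,r)\frac{ds}{s^2}=r^{N-1}b(r).$$
The function $\Delta(\cdot,r)$ is nondecreasing on $(0,r]$ and nonincreasing on $[r,\infty)$, and the sets $E_r$ are nested. Hence
$$\begin{gathered}
\int_0^{2r}\Delta(s,r)\frac{ds}s\lesssim r^Nb(r),\qquad\Delta(s,r)\lesssim r^Nb(r)\quad(s\ge2r),\\
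\Delta(s,r)\le\Delta(s,2s)\lesssim s^Nb(2s)\quad(r\ge2s).
\end{gathered}\tag{5.5}$$

In the subcritical case, $|\chi'(s)|\lesssim s^{q-1}\mathbf 1_{s<R_1}$. The first two bounds in (5.5) give $\int\Delta(s,r)|\chi'(s)|\,ds\lesssim r^Nb(r)$. Thus $S\lesssim\int_0^{R_1}b\,r^q\,d\nu\lesssim\delta$ by (5.2).

In the critical case, $\chi=\sqrt G$ satisfies
$$\chi(2s)\approx\chi(s),\qquad s|\chi'|\lesssim\chi,\qquad\chi|\chi'|\lesssim s^{q-1}G.$$
By (5.5),
$$\int_{r/2}^\infty\Delta(s,r)|\chi'(s)|\,ds\lesssim r^Nb(r)\chi(r),\qquad\int_{2s}^\infty\Delta(s,r)|\chi'(r)|\,dr\lesssim s^Nb(2s)\chi(s).$$
The two regions cover all pairs $(s,r)$. So $S\lesssim\int b\,r^qG\,d\nu\lesssim\delta$ by (5.2).

In both cases $D(f,h)\lesssim\delta$.

### 5.4 Changes of sign and large deficits

Let $g\ge0$ be admissible, with $\int g^{\alpha p}d\mu=m\,m_0$ and $0\le m\le1$. Proposition 6 and scaling (see (1.2)) give
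$$\inf_\lambda J(g_\lambda)\ge\mathcal J(m):=\begin{cases}J(h)\,m^{1-p\varepsilon/\kappa},&\varepsilon\ne0,\\ mJ(h)-\frac{m_0}p\,m\log m,&\varepsilon=0.\end{cases}$$
For $\varepsilon\ne0$, $J(h)$ has the sign of $\varepsilon$, and $p\varepsilon<1\le\kappa$. So in every case $\mathcal J$ is strictly concave with $\mathcal J(0)=0$. In particular $\mathcal J(m)\ge mJ(h)$.

We also have
$$X(g)\le C\,(J(g)+Cm).\tag{5.6}$$
This is clear for $\varepsilon>0$. For $\varepsilon\le0$ it follows from $J(g_{1/2})\ge mJ(h)$ and
$$J(g)-2^{-N\varepsilon}J(g_{1/2})=(1-2^{-\kappa})X(g)/p+O(m).$$

Now let $f$ be any normalized function and let $\delta>\delta(f)$. Dilate $f$ so that $J(f)-J(h)\le\delta$. Note that $J(f)=J(|f|)=J(f_+)+J(f_-)$.

If $\delta$ is not small, (a) and (b) follow from $d\le2m_0$ and $D(f,h)\lesssim X(f)+1\lesssim\delta+1$.

If $\delta$ is small, replace $f$ by $-f$ if necessary, so that $f_-$ carries a fraction $m\le1/2$ of the mass. By strict concavity,
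$$\delta\ge\mathcal J(m)+\mathcal J(1-m)-\mathcal J(1)\gtrsim m.$$
Then $J(f_-)\le J(h)+\delta-(1-m)J(h)\le C\delta$, so $X(f_-)\lesssim\delta$ by (5.6).

Apply §§5.1–5.3 to $|f|$. The normalizations made there change neither $m$ nor $X(f_-)$. We have $d(f,h)\le d(|f|,h)+2m\,m_0$. On $\{f<0\}$, (1.3) gives
$$Y(\nabla f,\xi_h)\lesssim\|\nabla f\|_*^p+Y(\nabla|f|,\xi_h).$$
Hence $D(f,h)\lesssim D(|f|,h)+X(f_-)$. Letting $\delta\downarrow\delta(f)$ proves (a) and (b).

### 5.5 Proof of (c)

Put $s=\|\nabla f\|_*$ and $t=\|\nabla v\|_*$. Write $\nabla f=s\xi$, $\nabla v=t\eta$ and $\xi_v=t^{p-1}z$, where $\|\xi\|_*=\|\eta\|_*=\|z\|=\eta\cdot z=1$. Then
$$1-\xi\cdot z\ge2\big(1-\|(\xi+\eta)/2\|_*\big)\gtrsim\|\xi-\eta\|_*^\gamma.$$
Therefore
$$Y(\nabla f,\xi_v)=Y(s,t^{p-1})+st^{p-1}(1-\xi\cdot z)\gtrsim(s+t)^{p-2}(s-t)^2+st^{p-1}\|\xi-\eta\|_*^\gamma.$$
Let $l=\max\{p,\gamma\}$. Distinguishing whether $s/t\in[1/2,2]$ or not, we see that the right side is at least
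$$c\,(s+t)^{p-l}\|\nabla f-\nabla v\|_*^l.$$
If $D(f,v)\lesssim1$, then $X(f)\lesssim X(v)$. Hölder's inequality then gives $(\|\nabla f-\nabla v\|_p/\|\nabla v\|_p)^l\lesssim D(f,v)$. So (c) follows from (b).

### 5.6 Equality cases and optimality

If $(\log\lambda,y)$ leaves every compact set, then $h_\lambda(\cdot-y)$ and its gradient tend to zero locally in measure. Hence $\mathcal M$ is closed for $d$, and (a) identifies all extremals. For the same reason, if $v\in\mathcal M$ tends to $h$ in $d$ or in the gradient distance, then its sign is eventually $+$ and $(\lambda,y)\to(1,0)$. So in the examples below we only need to consider such $v$.

**The exponent cannot be less than $2$.** Fix $0<s_1<s_2<R_h$ and a nonzero $\phi\in C_c^\infty((s_1,s_2))$ with $\int\phi\,d\nu=0$. Let $f^t=(G+t\phi)^{1/(\alpha p)}$, regarded as a function of $\|x\|$. The map $t\mapsto J(f^t)$ is smooth near $0$ and minimal at $0$. Hence $\delta(f^t)=O(t^2)$.

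Consider the functions $\partial_tf^t|_{t=0}$, $\partial_\lambda h_\lambda|_{\lambda=1}$, and $\partial_zh$ for $z$ in a basis of $L$. We claim that they are linearly independent modulo constants on $B_{s_2}$. Take a linear relation, with translation part $\partial_zh$, and restrict it to $B_{s_1}$, where the first function vanishes.

The relation forces $\partial_z\|x\|$ to be a function of $\|x\|$. Being $0$-homogeneous, it is then constant on $\Sigma$. A norm tends to infinity in both directions along a line, so $z=0$. Next, $\partial_\lambda h_\lambda|_{\lambda=1}=\frac N{\alpha p}h-\|x\|^qh^\alpha$ is not constant near $0$, so its coefficient vanishes. The remaining coefficient then vanishes because $\phi\ne0$.

Test $f^t-h_\lambda(\cdot-y)$ against a dual family of functions in $C_c^\infty(B_{s_2})$ with zero Lebesgue integral, and expand to first order in $(t,\lambda-1,y)$. For parameters near $(0,1,0)$, one of the resulting integrals has modulus at least $c(|t|+|\lambda-1|+|y|)$.

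These integrals are bounded by $C\,d(f^t,v)$, since $f^t$ and $v$ are bounded above and below on $B_{s_2}$. They are also bounded by $C\|\nabla f^t-\nabla v\|_p$, by the local Poincaré inequality. So both distances from $f^t$ to $\mathcal M$ are at least $c|t|$.

**The exponent in (c) cannot be less than $p$.** Let $f^t=c_t\big(h+(t-\|x\|)_+\big)$, where $c_t=1+O(t^N)$ is the normalizing constant. Then $\delta(f^t)=O(t^N)$. For small $t$ and $(\lambda,y)$ near $(1,0)$, we have $\|\nabla v\|_*\le1/2$ and $\|\nabla f^t\|_*\ge c_t$ on $B_t$. Hence $\|\nabla f^t-\nabla v\|_p^p\gtrsim t^N$.

This completes the proof of Theorem 1. ∎
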